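# A short proof of the Euler characteristic formulas for Coxeter moduli spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armstrong, Carr, Devadoss, Engler, Leininger and Manapat gave formulas for the Euler characteristics of the minimal blow-ups of the seven classical families of spherical and toroidal Coxeter complexes. We derive all seven Euler characteristics from one vertex-deletion identity, which comes directly from the fibres of the blow-down map. The proof uses no tiling by graph-associahedra, no face numbers and no homology computation. It also corrects the formula stated for type $\widetilde D$.

## 1. The theorem

Let $W$ be an irreducible finite or affine reflection group acting essentially on $\mathbb R^n$. In the finite case, let $M$ be the unit sphere. In the affine case, let $M=\mathbb R^n/\Lambda$, where $\Lambda$ is a lattice of translations preserving the set of mirrors. The mirrors cut $M$ into $g$ simplicial chambers. The walls of a chamber correspond to the nodes of the Coxeter graph $\Gamma$, so $\dim M=|\Gamma|-1$.

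A *flat* is an intersection of mirrors. It is *irreducible* if the reflections in the mirrors containing it generate an irreducible group. The *Coxeter moduli space* $X(W)=M_\#$ is obtained by real projective blow-up along the proper transforms of the irreducible flats, in increasing order of dimension. This standard construction [5, 6] gives a closed manifold, independent of the order chosen within each dimension. Write $\chi(W)$ for its Euler characteristic.

The seven families of [1] are listed below. Here $P_k$ is the path with $k$ nodes. The graph $D_k$ is $P_{k-2}$ with two leaves attached at one end, and $\widetilde D_n$ is $P_{n-3}$ with two leaves attached at each end.

| $W$ | $\Gamma$, without labels | $g$ |
|---|---|---|
| $A_n$, $n\ge1$ | $P_n$ | $(n+1)!$ |
| $B_n$, $n\ge2$ | $P_n$ | $2^n n!$ |
| $D_n$, $n\ge3$ | $D_n$ | $2^{n-1}n!$ |
| $\widetilde A_n$, $n\ge2$ | cycle with $n+1$ nodes | $n!$ |
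| $\widetilde B_n$, $n\ge2$ | $D_{n+1}$ | $2^{n-1}n!$ |
| $\widetilde C_n$, $n\ge2$ | $P_{n+1}$ | $2^n n!$ |
| $\widetilde D_n$, $n\ge4$ | $\widetilde D_n$ | $2^{n-2}n!$ |

For $\widetilde A_n$, the torus parametrizes $n+1$ points on a circle up to rotation, and the chambers are the cyclic orders. In the last three rows the torus is $\mathbb R^n/2\mathbb Z^n$. Its mirrors are $x_i\pm x_j\in2\mathbb Z$, together with $x_i\in\mathbb Z$ for $\widetilde C_n$ and $x_i\in1+2\mathbb Z$ for $\widetilde B_n$. Taking $|x_i|<1$, a chamber of $\widetilde C_n$ is an ordering of the $|x_i|$ and a choice of signs. Type $\widetilde B_n$ forgets the sign of the smallest, and $\widetilde D_n$ also forgets that of the largest.

**Theorem** ([1, Theorem 6.14], with the last formula corrected). *If $\dim M$ is odd, then $\chi(W)=0$. For $n=2m+1$,*

$$
\begin{aligned}
\chi(A_n)&=(-1)^m\,2n\,((n-2)!!)^2,\\
\chi(B_n)&=\frac{2^n}{n+1}\,\chi(A_n),\\
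\chi(D_n)&=2^{n-3}\Big[\frac8{n+1}-\frac1{n-2}\Big]\chi(A_n).
\end{aligned}
$$

*For $n=2m$,*

$$
\begin{aligned}
\chi(\widetilde A_n)&=(-1)^m((n-1)!!)^2,\\
\chi(\widetilde B_n)&=\frac1{2(n+1)}\,\chi(D_{n+1}),\\
\chi(\widetilde C_n)&=\frac{2^n}{(n+1)(n+2)}\,\chi(A_{n+1}),\\
\chi(\widetilde D_n)&=\frac{2^{n-6}}{n+1}\Big[\frac{64}{n+2}-\frac{15}{n-1}+\frac{3}{(n-1)(n-3)}\Big]\chi(A_{n+1}).
\end{aligned}
$$

We use the convention $(-1)!!=1$.

**The correction.** The arXiv text of [1] omits the term $3/((n-1)(n-3))$. Its formula is false as printed, since it gives the non-integer $\chi(\widetilde D_4)=51/2$. The true value is $30$, which we also check independently in Section 5. The other six formulas are unchanged.

### Previous proofs

Type $A$ is due to Devadoss [7], and type $\widetilde A$ rests on work of Simion [12]. Type $B$ was also obtained by Gaiffi (see [8, §2]).

The proof in [1] starts from the Carr–Devadoss theorem [3] that $X(W)$ is tiled by graph-associahedra. It then evaluates alternating sums of face numbers due to Cayley, Simion and Postnikov. For paths and cycles, these sums can instead be read from the $\gamma$-vectors of Postnikov, Reiner and Williams [11, Propositions 11.14 and 11.15]. This is the shortest earlier route to all seven cases that I know. It still needs the tiling, those two enumerations, and the face enumeration for the forked diagrams [11, §12].

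Henderson and Rains [8] treat the spherical cases through the cohomology of real De Concini–Procesi models and the Cohen–Macaulay property of certain posets. The same alternating face sums also occur as Euler characteristics of real toric manifolds [4, 9].

### What is new

The contributions are the proof below and the correction. One identity, (3), handles every family. For paths it says that a power series squares to $1+x$. For cycles it reduces to a single path term. Three instances of it give a rule for removing a fork, which we apply once for $D_n$ and twice for $\widetilde D_n$.

Some ingredients have precedents, although we prove each one here. Lemma 1 is the familiar local structure of wonderful models [5, 6]. Equation (1) is, after rescaling, the case $q=-2$ of Postnikov's recurrence for face polynomials [10, Theorem 7.11]. For paths, the fork rule is equivalent to the relation between the Euler characteristics of types $B$ and $D$ in [8, §2].

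Besides the definition of $X(W)$, we use only the following textbook facts.

* The open faces of a chamber correspond to the proper subsets $I\subsetneq\Gamma$. The face $I$ has dimension $|\Gamma|-1-|I|$. Its stabilizer is a finite reflection group $W_I$, whose irreducible factors correspond to the components of $I$. It is a face of exactly $|W_I|$ chambers of the sphere or Euclidean space [2, Ch. V, §3].
* The compactly supported Euler characteristic is additive and multiplicative. A closed manifold of odd dimension has Euler characteristic zero.

The last fact proves the first assertion of the theorem.

## 2. The deletion identity

We identify a set of nodes with the subgraph it induces. Put

$$u(\Gamma)=\frac{\chi(W)}{2g}.$$

Extend $u$ multiplicatively to disjoint unions, with $u(\varnothing)=1$. Since $X(A_1)=S^0$, a single node has $u=\frac12$. By the vanishing in odd dimensions,

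$$u(T)=0\quad\text{if $T$ is connected and $|T|\ge2$ is even.}\tag{0}$$

**Lemma 1.** *Over an open cell $\sigma$ whose stabilizer has irreducible factors $W_1,\dots,W_k$, the blow-down map $X(W)\to M$ is a fibre bundle with fibre $\prod_i \big(X(W_i)/\{\pm1\}\big)$. Each action of $\{\pm1\}$ is free.*

*Proof.* Blow-ups and proper transforms are local, and they commute with taking the product with a manifold.

Near a point of $\sigma$, the exponential map identifies $M$ and its mirrors with a neighbourhood of the origin in $\mathbb R^{\dim\sigma}\times V_1\times\dots\times V_k$. Here $V_i$ is the reflection representation of $W_i$, and $\sigma$ corresponds to the first factor. An irreducible flat through the origin is an irreducible flat of one $V_i$ times all the other factors. So over this neighbourhood, $X(W)$ agrees with
$$\mathbb R^{\dim\sigma}\times (V_1)_\#\times\dots\times(V_k)_\#.$$

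The first flat blown up in $V_i$ is the origin. This produces the tautological line bundle over $\mathbb P(V_i)$, and the proper transform of any other flat $Z$ is the restriction of that bundle to $\mathbb P(Z)$. All later blow-ups are therefore pulled back from the base. Hence $(V_i)_\#$ is a line bundle over $\mathbb P(V_i)_\#$, and the preimage of the origin is its zero section.

Finally, by locality, the antipodal double cover of $\mathbb P(V_i)$ lifts to a double cover $X(W_i)\to\mathbb P(V_i)_\#$. ∎

**Lemma 2.** *For each connected Coxeter graph $\Gamma$ as above,*

$$2u(\Gamma)=\sum_{I\subsetneq\Gamma}(-1)^{|\Gamma|-1-|I|}\,u(I).\tag{1}$$

*In particular, $u$ depends only on the graph without its labels.*

*Proof.* By Lemma 1, the fibre over a face $I$ has Euler characteristic $\prod_i\chi(W_i)/2=|W_I|\,u(I)$. The preimage of that face therefore contributes
$$(-1)^{|\Gamma|-1-|I|}\,|W_I|\,u(I)$$
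to $\chi(W)$. Share this contribution equally among the $|W_I|$ chambers around the face. For a torus, do the sharing in $\mathbb R^n$ and count modulo $\Lambda$, which acts freely on the cells. Each of the $g$ chambers receives the right side of (1), and $\chi(W)/g=2u(\Gamma)$. The last assertion follows by induction on $|\Gamma|$. ∎

From now on, $G$ is a disjoint union of graphs from the table. This class is closed under taking induced subgraphs. Write $N[T]$ for the set $T$ together with its neighbours.

**Lemma 3 (deletion).** *We have*

$$u(G)=\sum_{I\subseteq G}(-1)^{|I|}u(I).\tag{2}$$

*Consequently, for every node $v$ of $G$,*

$$u(G-v)=u(G)+\sum_{T}u(T)\,u(G-N[T]),\tag{3}$$

*where $T$ runs over all connected subsets of $G$ that contain $v$.*

*Proof.* If $G$ is connected, (1) shows that the right side of (2) is $(-1)^{|G|-1}u(G)$. This equals $u(G)$ by (0). Both sides of (2) are multiplicative over components, so (2) holds in general.

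In (2), the sets $I$ avoiding $v$ contribute $u(G-v)$. Every other $I$ is the union of its component $T$ containing $v$ and an arbitrary subset of $G-N[T]$. By (2) and (0), the sets with a given $T$ contribute
$$(-1)^{|T|}u(T)\,u(G-N[T])=-u(T)\,u(G-N[T]).$$
Rearranging gives (3). ∎

## 3. Paths, cycles and forks

**Paths.** Put $a_k=u(P_k)$ and $a_0=a_{-1}=1$. Applying (3) at an end of $P_n$ gives
$$a_{n-1}=a_n+\sum_{k=1}^n a_k\,a_{n-1-k}.$$
Take $n=2j-1$. By (0), the left side is $1$ for $j=1$ and $0$ for $j>1$, and the right side is $\sum_{i=0}^j a_{2i-1}a_{2(j-i)-1}$. Thus
$$\Big(\sum_{i\ge0}a_{2i-1}x^i\Big)^2=1+x,$$
and $a_{2i-1}=\binom{1/2}{i}$. For odd $k\ge1$ this reads

$$a_k=(-1)^{(k-1)/2}\frac{(k-2)!!}{(k+1)!!},\qquad\text{so}\qquad a_{k-2}=-\frac{k+1}{k-2}\,a_k\quad(k\ge3).\tag{4}$$

**Cycles.** Apply (3) to the cycle with $n+1$ nodes, where $n\ge2$ is even. The left side is $a_n=0$. A proper arc $T$ contributes only if $|T|$ is odd. In that case $G-N[T]$ is a path with an even number of nodes, so it must be empty. This leaves $T=G$ and the $n-1$ arcs with $n-1$ nodes that contain $v$. Hence

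$$2u(\widetilde A_n)=-(n-1)\,a_{n-1}.\tag{5}$$

**Forks.** Let $H$ be a graph with a root $c$. Form $H^1$, $H^2$ and $H^Y$ by attaching at $c$, respectively, one leaf, a path with two new nodes, and two leaves.

Root $P_k$ at an end. Root $D_k$ at the end of $P_{k-2}$ opposite the fork, which for $k=3$ is the middle node. For these rooted graphs, all three extensions appear in the table. In particular,
$$P_k^2=P_{k+2},\qquad P_k^Y=D_{k+2},\qquad D_k^2=D_{k+2},\qquad D_k^Y=\widetilde D_{k+1}.$$

**Lemma 4 (fork rule).** *For $H=P_k$ with $k\ge1$, and for $H=D_k$ with $k\ge3$,*
$$u(H^Y)=2u(H^2)+\tfrac14u(H).$$

*Proof.* Let $T$ run over the connected subsets of $H$ containing $c$, and put $r_T=u(H-N[T])$. Apply (3) at $c$ to $H^Y$, $H^2$ and $H$, grouping connected sets by their intersection $T$ with $H$. An isolated node has $u=\frac12$ and an isolated edge has $u=0$, so

$$
\begin{aligned}
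\tfrac14u(H-c)&=u(H^Y)+\sum_T r_T\big[u(T)+2u(T^1)+u(T^Y)\big],\\
0&=u(H^2)+\sum_T r_T\big[\tfrac12u(T)+u(T^1)+u(T^2)\big],\\
u(H-c)&=u(H)+\sum_T r_T\,u(T).
\end{aligned}
$$

The $\frac12$ in the second line comes from the tip of the attached path, which is isolated in $H^2-N[T]$.

From the first line subtract twice the second and a quarter of the third. With $\delta(T)=u(T^Y)-2u(T^2)-\frac14u(T)$ and $r_H=1$, the result is
$$0=2\delta(H)+\sum_{T\ne H}r_T\,\delta(T).$$
Every $T\ne H$ is a smaller path rooted at an end, and there is no such $T$ when $|H|=1$. So $\delta(H)=0$ by induction. ∎

Applying the rule once and then twice gives

$$u(D_n)=2a_n+\tfrac14a_{n-2},\tag{6}$$

$$u(\widetilde D_n)=2u(D_{n+1})+\tfrac14u(D_{n-1})=4a_{n+1}+a_{n-1}+\tfrac1{16}a_{n-3}.\tag{7}$$

## 4. Proof of the theorem

It remains to substitute into $\chi(W)=2g\,u(\Gamma)$.

For $n=2m+1$, equation (4) gives
$$\chi(A_n)=2(n+1)!\,a_n=(-1)^m\,2\,n!!\,(n-2)!!=(-1)^m\,2n\,((n-2)!!)^2.$$
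Equations (6) and (4) give
$$\frac{\chi(D_n)}{\chi(A_n)}=\frac{2^{n-1}}{n+1}\Big[2-\frac{n+1}{4(n-2)}\Big]=2^{n-3}\Big[\frac8{n+1}-\frac1{n-2}\Big].$$

For $n=2m$, equations (5) and (4) give
$$\chi(\widetilde A_n)=-n!\,(n-1)\,a_{n-1}=(-1)^m((n-1)!!)^2.$$
Equations (7) and (4) give
$$
\begin{aligned}
\frac{\chi(\widetilde D_n)}{\chi(A_{n+1})}
&=\frac{2^{n-2}}{(n+1)(n+2)}\Big[4-\frac{n+2}{n-1}+\frac{n(n+2)}{16(n-1)(n-3)}\Big]\\
&=\frac{2^{n-6}}{n+1}\Big[\frac{64}{n+2}-\frac{15}{n-1}+\frac3{(n-1)(n-3)}\Big].
\end{aligned}
$$

Finally, $B_n$, $\widetilde B_n$ and $\widetilde C_n$ have the same unlabelled graphs as $A_n$, $D_{n+1}$ and $A_{n+1}$, respectively. By Lemma 2, their Euler characteristics differ from those three by the ratios of the chamber numbers. These ratios are
$$\frac{2^n}{n+1},\qquad\frac1{2(n+1)},\qquad\frac{2^n}{(n+1)(n+2)}.$$
This proves all seven formulas. ∎

## 5. Two checks

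Neither check is needed for the proof.

**The value $\chi(\widetilde D_4)=30$, directly.** Blowing up a closed submanifold $Z$ of codimension $c$ changes the Euler characteristic by $\chi(Z)\big(\chi(\mathbb{RP}^{c-1})-1\big)$. Start from $\mathbb R^4/2\mathbb Z^4$, which has $\chi=0$.

* The irreducible points are $(0,0,0,0)$ and $(1,1,1,1)$. Each contributes $-1$.
* Circles and hypersurfaces contribute nothing.
* The irreducible surfaces are the $16$ tori $x_i=\pm x_j=\pm x_k$. Each passes through both points, so its proper transform has $\chi=-2$ and contributes $+2$.

The total is $-2+32=30$, as the corrected formula predicts.

**Agreement with the face numbers.** Let $f_\Gamma(q)=\sum_k f_kq^k$ be the face polynomial of the graph-associahedron of $\Gamma$, extended multiplicatively over components. Postnikov's recurrence [10, Theorem 7.11] states that, for connected $\Gamma$,
$$f_\Gamma(q)=\sum_{I\subsetneq\Gamma}q^{|\Gamma|-1-|I|}f_I(q).$$
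Comparison with (1) gives $u(\Gamma)=2^{-|\Gamma|}f_\Gamma(-2)$, which recovers the alternating-sum formula [1, Theorem 6.12]. Under this identification, the $\widetilde D_n$ face formula in [1, Proposition 6.13] specializes exactly to (7). The error in [1] therefore arises only in the final simplification.
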